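\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dX}{\dot X}
\newcommand{\Gc}{\Gamma_{\rm cusp}}
\allowdisplaybreaks

\title{\bf Null Zig-Zag Wilson Loops of Arbitrary Shape\\ at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alday and Maldacena proposed that the finite part of a null zig-zag Wilson loop with $N$ teeth tends, up to a term linear in $N$, to the ordinary Wilson loop on the smooth curve that it follows. Xie verified this at one loop for a circle and for pairs of segments. We prove it through two loops for every smooth closed spacelike curve in four dimensions, with error $O(N^{-1+\delta})$, provided that the size and direction of the teeth vary smoothly. The proof works directly with Feynman diagrams and applies to any gauge group and any massless matter. We also show that some condition on the teeth is necessary. For a circle in planar ${\cal N}=4$ SYM with teeth of two alternating sizes, the proposal fails by a multiple of the cusp anomalous dimension, which we compute to all orders.
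\end{abstract}

\section{Introduction and Summary}

Light-like polygonal Wilson loops in planar ${\cal N}=4$ SYM are dual to MHV gluon amplitudes \cite{AM1,DKS,BHT}. A polygon with many edges can follow any spacelike curve closely, so amplitudes of high multiplicity should contain information about smooth Wilson loops. Here we study this limit for curves of arbitrary shape.

\subsection{Introduction}

Consider the Wilson loop without scalar coupling,
\begin{equation}
W[X]=\frac{1}{\dim}\,{\rm Tr}\,{\cal P}\exp\Big(ig\oint_X A_\mu dX^\mu\Big),
\end{equation}
in an irreducible representation of a simple gauge group, with Casimir $C_F$. In $4-2\e$ dimensions we write
\begin{equation}\label{logW}
\log\la W\ra=g^2C_F\,w_1+\tfrac12 g^4C_FC_A\,w_2+O(g^6).
\end{equation}
For the fundamental representation in the planar limit, the two prefactors are $\lambda/2$ and $\lambda^2/4$.

Let $X$ be a null polygon with vertices $Y_i$, and put $s_i=(Y_{i+1}-Y_{i-1})^2$. In ${\cal N}=4$ SYM its divergences form a sum over cusps \cite{KK,DHKS},
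\begin{equation}\label{ZF}
\log\la W[X]\ra=\sum_L g^{2L}k_L(\e)\sum_i s_i^{L\e}+F[X]+O(\e),
\end{equation}
where $k_L$ does not depend on the polygon. This defines the finite part $F$. Adding a regular function to $k_L$ only shifts $F$ by a multiple of the number of cusps.

Now let $X$ be a zig-zag of $N$ cells along a smooth spacelike curve $x$. The proposal of Alday and Maldacena \cite{AM2} is
\begin{equation}\label{claim}
F[X]={\cal A}\,N+\log\la W[x]\ra+o(1),\qquad N\to\infty,
\end{equation}
with $\cal A$ independent of $N$. The smooth loop is also defined by dimensional regularization.

They supported (\ref{claim}) by an averaging argument at one loop and by the behaviour of the minimal surface at strong coupling. Xie \cite{Xie} verified it at one loop for a circle and for two separated segments, and sketched an extension to other shapes. The smooth one-loop integral was compared with the minimal area in \cite{IMM}, and Toledo \cite{Toledo} took the continuum limit of the strong-coupling equations in $AdS_3$. At two loops, regular polygons were studied numerically in \cite{BHKT}, a formula for polygons in two dimensions was given in \cite{HK}, and the smooth circle was computed in \cite{BGT}. We know of no published derivation of (\ref{claim}) for general curves at two loops.

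Two effects could spoil (\ref{claim}). First, a gluon exchanged across a few teeth corrects the coupling of the line to a long gluon, and this correction does not become small as the teeth shrink. Second, the linear term is of order $N$, so relative corrections of order $1/N$ compete with the constant. We shall see that the first effect cancels at two loops. The second cancels only for suitable teeth.

\subsection{Summary of results}

The contours are defined in section \ref{sec:contours}, and $a=1/N$. The symbol $O(N^{-1+\delta})$ denotes a bound, valid for every $\delta>0$, on each Laurent coefficient at $\e=0$.

\begin{itemize}
\item \textbf{General zig-zags.} In any massless gauge theory, for $L=1,2$,
\begin{equation}\label{general}
w_L[X]=w_L[x]+a^{2L\e}\oint d\tau\,\big(NA_L(\tau)+B_L(\tau)\big)+O(N^{-1+\delta}).
\end{equation}
Both densities are local. $A_L$ depends only on the limiting cell at $\tau$. $B_L$ is linear in the first derivatives of the tangent and of the cell shape.

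\item \textbf{Simple zig-zags.} Suppose that each cell is a single tooth of two edges, with smoothly varying size and direction. Then
\begin{equation}\label{simple}
w_L[X]=c_L(\e)\sum_{i=1}^{2N}s_i^{L\e}+w_L[x]+O(N^{-1+\delta}),\qquad L=1,2,
\end{equation}
where $c_L$ depends neither on the curve nor on the teeth. In ${\cal N}=4$ SYM this proves (\ref{claim}) through two loops, for every curve and gauge group, with a universal $\cal A$.

\item \textbf{A counterexample.} On the unit circle, let teeth alternate in size in the ratio $f:1-f$. Let $X_\beta$ be obtained from time-directed teeth by a conformal map that fixes the circle and tilts the teeth radially with rapidity $\beta$. To all orders in planar ${\cal N}=4$ SYM,
\begin{equation}\label{counter}
F[X_\beta]-F[X_0]=-\frac{\pi}{2}\,\Gc(\lambda)\,(2f-1)\log\frac{f}{1-f}\;\sinh\beta+O(N^{-1}).
\end{equation}
Here $\Gc=\lambda/4\pi^2-\lambda^2/192\pi^2+\dots$. Thus (\ref{claim}) is false for general zig-zags, already at one loop.
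\end{itemize}

\subsection{Outline}

Section \ref{sec:contours} sets up the contours and diagrams. In section \ref{sec:pairs} we rearrange the two-loop integrals so that nearby pairs of points are harmless. Section \ref{sec:curves} proves (\ref{general}) and (\ref{simple}). Section \ref{sec:circle} treats the circle and derives (\ref{counter}). We comment on higher loops in section \ref{sec:comment}.

\section{Contours and diagrams}\label{sec:contours}

\subsection{Zig-zags}

We use the metric $(-+++)$ and set the regularization scale to one. The curve $x(\tau)$, $\tau\in\mathbb R/\mathbb Z$, is smooth, and all its tangents and chords are spacelike. Hence $(x(\tau)-x(\tau'))^2$ is bounded above and below by multiples of the squared distance between $\tau$ and $\tau'$. The parametrization is arbitrary.

Cell $j$ is the interval $[ja,(j+1)a]$. A zig-zag has $M$ edges in each cell, with vertices
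\begin{equation}
x(ja)+a\,\xi_m(ja,a),\qquad m=0,\dots,M .
\end{equation}
The functions $\xi_m(\tau,a)$ are smooth down to $a=0$ and obey
\begin{equation}
\xi_0=0,\qquad \xi_M=\frac{x(\tau+a)-x(\tau)}{a},\qquad (\xi_{m+1}-\xi_m)^2=0 .
\end{equation}
For each $\tau$, the vectors $\xi_m(\tau,0)$ form the \emph{limiting cell}, which generates an infinite periodic polygon. We require its non-adjacent vertices to be spacelike separated. The same then holds for the closed polygon at large $N$.

We parametrize the polygon as $X(\tau)$, linearly on each edge, giving each edge an interval of length $a/M$. Then $\dX$ is bounded, $X-x=O(a)$, and
\begin{equation}\label{cellint}
\int_{\rm cell}\dX\,d\tau=\int_{\rm cell}\dot x\,d\tau .
\end{equation}

A zig-zag is \emph{simple} if $M=2$. In that case
\begin{equation}\label{tooth}
\xi_1=\tfrac12\big(\xi_2+|\xi_2|\,n\big),\qquad n^2=-1,\qquad n\cdot\xi_2=0,
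\end{equation}
for a smooth field $n(\tau,a)$. Every such field is allowed. The circular contour of \cite{Xie} is simple.

\subsection{Diagrams}

A label $p$ refers to a parameter $\tau_p$ and to the point $X_p=X(\tau_p)$. We write $X_{pq}=X_p-X_q$ and $\partial_p=\partial/\partial X_p$. In Feynman gauge put
\begin{equation}
\Delta(y)=\frac{\Gamma(1-\e)}{4\pi^{2-\e}}\,(y^2)^{\e-1},\qquad P_{pq}=\dX_p\cdot\dX_q\,\Delta(X_{pq}).
\end{equation}
The integral of three propagators over their common point is
\begin{equation}\label{G}
G(p,q,r)=\frac{\Gamma(1-2\e)}{64\pi^{4-2\e}}\int
\frac{d^3\alpha\;\delta(1-\sum\alpha_i)\,(\alpha_1\alpha_2\alpha_3)^{-\e}}
{\big(\alpha_1\alpha_2X_{pq}^2+\alpha_1\alpha_3X_{pr}^2+\alpha_2\alpha_3X_{qr}^2\big)^{1-2\e}} .
\end{equation}
Non-abelian exponentiation \cite{exp} and the standard expressions for the diagrams \cite{ESZ,BGT} give
\begin{align}
w_1&=-\frac12\oint\!\!\oint P_{pq},\\
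w_2&=2\kappa\oint\!\!\oint\dX_p\cdot\dX_r\,G(p,p,r)+\frac13\int_{\cal T}V-\frac14\int_{\cal Q}P_{pq}P_{mr},\label{w2}\\
V&=(\dX_p\cdot\dX_q)\,\dX_r\cdot(\partial_p-\partial_q)G+\text{cyclic permutations of }(p,q,r).\label{V}
\end{align}
The three terms of $w_2$ are the self-energy, the three-gluon vertex and the crossed ladder. The domain $\cal T$ consists of the triples with cyclic order $(p,q,r)$, and $\cal Q$ of the quadruples with cyclic order $(p,m,q,r)$. Matter enters only through $\kappa(\e)$, which is regular near $\e=0$ and equals $1$ in ${\cal N}=4$ SYM. The same formulas hold for the smooth curve.

On both contours the integrals converge absolutely in a strip: $\frac12<{\rm Re}\,\e<1$ at one loop, and $\frac14<{\rm Re}\,\e<\frac12$ at two loops.\footnote{For the vertex use $|\partial G/\partial u|\le C(u\,u_{\max})^{{\rm Re}\,\e-1}$, which follows from (\ref{G}). Here $u$ is any of the three invariants and $u_{\max}$ is the largest. If two points share an edge, the terms that differentiate their vanishing invariant have zero numerator and, as usual, are absent. If the third point is on an adjacent edge, the remaining numerators vanish linearly as it reaches the cusp.} We rearrange them in these strips and then continue in $\e$.

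\subsection{Analytic continuation}

We use the following standard consequence of sector decomposition.

\medskip\noindent\textbf{Lemma.} \emph{Let $I=\int_{[0,1]^n}dy\,\psi\prod_iU_i^{a_i+b_i\e}$. Suppose that $\psi$ is smooth and that each $U_i$ is a sum of monomials in $y$ with smooth, strictly positive coefficients. Allow $\psi$ and the coefficients to depend smoothly on parameters in a compact set. If $I$ converges absolutely on an open set of $\e$, then it continues meromorphically. The possible poles and their maximal orders depend only on the exponents. Away from the poles, a parameter derivative of $I$ of order $l$ is bounded by finitely many $y$-derivatives of $\psi$ and of its parameter derivatives up to order $l$.}

\medskip\noindent\emph{Proof.} The cube splits into finitely many sectors, parametrized by monomial maps, in each of which one monomial of each $U_i$ divides the others \cite{KU}. The maps depend only on the exponents. In a sector the integrand is therefore $\prod_\nu y_\nu^{c_\nu+d_\nu\e}$ times a smooth function. A non-integrable power with $d_\nu=0$ must be cancelled by a zero of $\psi$, since $I$ converges somewhere. Taylor subtraction in the other variables gives the continuation and the bounds. \hfill$\square$

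\medskip
The lemma applies to our diagrams on any fixed set of cells. Use barycentric coordinates on the edges, taking the gaps between points as coordinates when they share an edge. For null edges, $X_{pq}^2$ is a sum of squared distances between vertices, weighted by products of these coordinates. Each squared distance is either identically zero or positive. On the smooth curve, $x_{pq}^2$ is a smooth positive function times the square of a sum of gaps. The domain, including the Feynman parameters, is a product of simplices, which we cover by cubes.

\section{Nearby pairs of points}\label{sec:pairs}

The dangerous two-loop configurations have two points $p,q$ close together and a third point $r$ far away. We now combine the diagrams in this region. The cancellation is an explicit form of the Ward identity that makes smooth loops renormalizable \cite{DV}. We need it before integration, and on a contour with null cusps.

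\subsection{The vertex function}

In (\ref{G}) set $\alpha_3=y$, $\alpha_1=\alpha(1-y)$ and $\alpha_2=\bar\alpha(1-y)$, with $\bar\alpha=1-\alpha$. Put $v=\alpha X_{pr}^2+\bar\alpha X_{qr}^2$ and $z=\alpha\bar\alpha X_{pq}^2/v$. Then
\begin{equation}
G=\frac{\Gamma(1-2\e)}{64\pi^{4-2\e}}\int_0^1d\alpha\,(\alpha\bar\alpha)^{-\e}v^{2\e-1}\int_0^1dy\,y^{-\e}\big[z+(1-z)y\big]^{2\e-1}.
\end{equation}
For $0<z<1$ and ${\rm Re}\,\e<0$, write the inner integral as $\int_0^\infty-\int_1^\infty$. It equals
\begin{equation}\label{inner}
B(1-\e,-\e)\,z^\e(1-z)^{\e-1}-\int_0^1dy\,y^{-1-\e}(1-z+zy)^{2\e-1},
\end{equation}
where $B$ is the Euler beta function. The last term continues to ${\rm Re}\,\e<1$ with a simple pole at $\e=0$, and it is analytic at $z=0$. Since $v(1-z)=(\alpha X_p+\bar\alpha X_q-X_r)^2$, we obtain
\begin{equation}\label{split}
G=\Delta_2(X_{pq})\,\bar\Delta+H,
\end{equation}
where
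\begin{equation}
\Delta_2(y)=\frac{\Gamma(-\e)}{16\pi^{2-\e}}(y^2)^\e,\qquad
\bar\Delta=\int_0^1d\alpha\,\Delta(\alpha X_p+\bar\alpha X_q-X_r).
\end{equation}
This is a light-cone expansion of the type used in \cite{BB}. The function $H$ comes from the last term of (\ref{inner}). It is homogeneous of degree $2\e-1$ in the three invariants, and analytic for $|X_{pq}^2|<\min(X_{pr}^2,X_{qr}^2)$. Note also that
\begin{equation}\label{dD2}
\partial_\mu\Delta_2(y)=-\tfrac12\,y_\mu\Delta(y).
\end{equation}

\subsection{Combining the diagrams}

Let $\ell_{pq}\in[0,1)$ be the forward parameter distance from $p$ to $q$, and let $d_{pr}=|\sin\pi(\tau_p-\tau_r)|/\pi$. Choose a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\begin{equation}
\phi_{pqr}=\chi\Big(\frac{\ell_{pq}}{\eta\,d_{pr}}\Big)\Big[1-\chi\Big(\frac{d_{pr}}{R_0a}\Big)\Big].
\end{equation}
Fix $\eta$ small and $R_0$ large enough that $X_{pq}^2<\frac12\min(X_{pr}^2,X_{qr}^2)$ on the support of $\phi_{pqr}$, for both contours and all large $N$. We use the same weight on both.

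By cyclic symmetry, the last two terms of (\ref{w2}) equal
\begin{equation}\label{near}
\int_{\cal T}\phi_{pqr}V-\int_{\cal Q}\phi_{pqr}P_{pq}P_{mr}
\end{equation}
plus the integrals of $I_b$ and $I_c$ listed below.

Consider the first term of (\ref{V}) and insert (\ref{split}). By (\ref{dD2}), the part in which the derivative acts on $\Delta_2$ is
\begin{equation}
P_{pq}\,\dX_r\cdot(X_q-X_p)\,\bar\Delta=\int_{\tau_p}^{\tau_q}d\tau_m\,P_{pq}\,\dX_m\cdot\dX_r\,\bar\Delta .
\end{equation}
Since $\phi_{pqr}$ does not depend on $m$, this subtracts $\bar\Delta$ from the long propagator $\Delta(X_{mr})$ of the crossed ladder in (\ref{near}).

By translation invariance, the other two terms of (\ref{V}) are
\begin{equation}
-(\dX_q\cdot\dX_r)\Big(\frac{d}{d\tau_p}+2\dX_p\cdot\partial_r\Big)G
+(\dX_p\cdot\dX_r)\Big(\frac{d}{d\tau_q}+2\dX_q\cdot\partial_r\Big)G .
\end{equation}
We integrate the total derivatives by parts, following \cite{ESZ}. This is allowed because $G$ is absolutely continuous along the contour when ${\rm Re}\,\e>0$. Each gives a boundary term $-\phi_{ppr}\,\dX_p\cdot\dX_r\,G(p,p,r)$ at $p=q$. At the other endpoint the weight vanishes.

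Thus $w_2$ is exactly the sum of the integrals of five expressions. With $\phi=\phi_{pqr}$, they are
\begin{align}
I_a&=2(\kappa-\phi_{ppr})\,\dX_p\cdot\dX_r\,G(p,p,r),\nonumber\\
I_b&=\tfrac13\,(1-\phi_{pqr}-\phi_{qrp}-\phi_{rpq})\,V,\nonumber\\
I_c&=-\tfrac14\,(1-\phi_{pqr}-\phi_{mrp}-\phi_{qpm}-\phi_{rmq})\,P_{pq}P_{mr},\nonumber\\
I_d&=\phi\,(\dX_p\cdot\dX_q)\,\dX_r\cdot\big[\Delta_2(X_{pq})\,(\partial_p-\partial_q)\bar\Delta+(\partial_p-\partial_q)H\big]\label{five}\\
&\quad+(\dX_q\cdot\dX_r)\Big[\frac{\partial\phi}{\partial\tau_p}-2\phi\,\dX_p\cdot\partial_r\Big]G
-(\dX_p\cdot\dX_r)\Big[\frac{\partial\phi}{\partial\tau_q}-2\phi\,\dX_q\cdot\partial_r\Big]G,\nonumber\\
I_e&=-\phi\,P_{pq}\,\dX_m\cdot\dX_r\,\big[\Delta(X_{mr})-\bar\Delta\big].\nonumber
\end{align}
Here $I_b$ and $I_d$ are integrated over $\cal T$, and $I_c$ and $I_e$ over $\cal Q$.

Two features of (\ref{five}) matter. In $I_d$ no derivative acts on $\Delta_2(X_{pq})$. In $I_e$ the bracket vanishes when $p,m,q$ coincide. Each feature gains one power of the short distance relative to the original diagrams.

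\section{Arbitrary curves}\label{sec:curves}

Measure lengths and parameters in units of $a$, which extracts a factor $a^{2L\e}$. Given a configuration of points, let $j$ be the cell of $p$, and let $R-1$ be the largest cyclic distance between the occupied cells. Define $D_j(R)$ as the contribution of all configurations with these values on $X$, minus the same contribution on $x$. At two loops we use (\ref{five}). Then
\begin{equation}\label{sumD}
w_L[X]-w_L[x]=a^{2L\e}\sum_{j=1}^N\sum_R D_j(R).
\end{equation}

We work on a small circle $|\e|=\e_0$ that encloses no pole except $\e=0$. On this circle the poles only affect constants. The symbol $\lesssim$ allows a factor $CR^{5\e_0}$, with $C$ independent of $N$, $j$ and $R$.

\subsection{Averaging over cells}\label{sec:avg}

We first show that
\begin{equation}\label{bound}
|D_j(R)|\lesssim R^{-3}.
\end{equation}
For bounded $R$ this follows from the lemma, so take $R$ large.

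Each integrand is a kernel $K$, depending on positions and parameters, contracted with at most one tangent vector at each point. Suppose that the points lie in distinct cells. The ordering is then fixed, and the domain is a product of unit cells. Replace $K$ by its value at the cell centres on the smooth curve. By (\ref{cellint}), the resulting integrals on $X$ and on $x$ are equal. Positions have moved by $O(1)$, so the difference of the original integrals is bounded by a constant times $\sup|\nabla K|$. We call this step averaging.

In $I_b$, the weight vanishes if one pair is much closer than $R$. Indeed, the $\phi$ belonging to that pair equals $1$ and the other two vanish. In $I_c$, the weight vanishes if the two ends of a propagator are much closer than $R$. The short arc between them then contains exactly one other point, and again exactly one $\phi$ is non-zero, with value $1$. Thus in $I_b$ and $I_c$, as in $I_a$ and at one loop, every distance on which the kernel depends singularly is of order $R$. The weights also vary on the scale $R$.

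In $I_d$ and $I_e$, let $k-1$ be the distance between the cells of $p$ and $q$. The point $r$ is at a distance of order $R$ from both. By (\ref{split}), the kernel of $I_d$ is $\lesssim R^{-3}$. The bracket in $I_e$ is $\lesssim kR^{-3}$, and it multiplies a propagator $\lesssim k^{-2}$. For $k$ larger than a fixed $k_0$, each derivative of these kernels costs at most a factor $1/k$.

The counting at fixed $j$ and $R$ is therefore as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
term & size of kernel & choices of cells & gain from averaging\\ \hline
one loop, $I_a$ & $R^{-2}$ & $O(1)$ & $1/R$\\
$I_b$ & $R^{-3}$ & $O(R)$ & $1/R$\\
$I_c$ & $R^{-4}$ & $O(R^2)$ & $1/R$\\
$I_d$ & $R^{-3}$ & $O(1)$ for each $k$ & $1/k$\\
$I_e$ & $k^{-1}R^{-3}$ & $O(k)$ for each $k$ & $1/k$
\end{tabular}
\end{center}
Each of the first three rows gives $R^{-3}$. Each of the last two gives $R^{-3}\sum_{k\le R}1/k\lesssim R^{-3}$.

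Two sets of configurations were left out. In the first, two points share a cell in $I_c$, or $m$ shares a cell with $p$ or $q$ in $I_e$ with $k>k_0$. The kernel is regular there, and the number of choices is smaller by a factor $R$ or $k$ respectively. This replaces the gain from averaging.

The second set has $k\le k_0$, and it contains the cusp and light-cone singularities. There each term of $I_d$ and $I_e$ is one of $1$, $(X_{pq}^2)^\e$ or $(X_{pq}^2)^{\e-1}$, times a function that is smooth on each choice of edges. That function and all its derivatives are $\lesssim R^{-3}$. The lemma bounds the contribution of each contour by $R^{-3}$. This proves (\ref{bound}).

\subsection{Expansion in the cell size}

The bound (\ref{bound}) makes the sum over $R$ converge. To find the constant term we must also expand the summand to first order in $a$. Introduce the rescaled curve and vertices
\begin{equation}\label{family}
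x^{(h)}(\sigma)=\frac{x(\tau+h\sigma)-x(\tau)}{h},\qquad x^{(h)}(i)+\xi_m(\tau+ih,h),\quad i\in\mathbb Z .
\end{equation}
In the weights, use the distance $|\sin\pi h(\sigma_p-\sigma_r)|/\pi h$. These data are smooth down to $h=0$, and the edges are null for every $h$. For small $h$ with $hR\le1/10$, they define a function $D(\tau,h;R)$, with $p$ in the cell $[0,1]$. By construction,
\begin{equation}
D_j(R)=D(ja,a;R)\qquad\text{for }R\le N/10 .
\end{equation}

We claim that, for $l,l'\le2$,
\begin{equation}\label{dbound}
|\partial_h^{\,l}\partial_\tau^{\,l'}D(\tau,h;R)|\lesssim R^{\,l-3}.
\end{equation}
For $|\sigma|\le R$, applying $\partial_h^{\,l}$ to a tangent, to an edge vector or to $X-x$ gives $O(R^l)$. Applying it to a separation vector therefore gives $O(R^l)$ times the parameter distance. In the kernels and their gradients, differentiating with respect to a separation of size $k$ or $R$ costs $1/k$ or $1/R$ respectively. Each $h$-derivative thus costs at most a factor $R$, and the same is true for the weights. The identity (\ref{cellint}) holds for all $h$, so averaging commutes with differentiation. For $k\le k_0$, the data near $p$ have bounded derivatives and the smooth factor loses $R$ per derivative, so the lemma applies. Derivatives with respect to $\tau$ cost $O(1)$. Repeating section \ref{sec:avg} gives (\ref{dbound}).

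Now define
\begin{equation}\label{AB}
A_L(\tau)=\sum_{R\ge1}D(\tau,0;R),\qquad B_L(\tau)=\sum_{R\ge1}\partial_hD(\tau,0;R).
\end{equation}
Both series converge by (\ref{dbound}) and are twice continuously differentiable in $\tau$. They are meromorphic near $\e=0$, since the order of the pole is bounded independently of $R$.

Apply Taylor's theorem in $h$ for $R\le N/10$. The remainder is $\lesssim a^2R^{-1}$. For larger $R$, use (\ref{bound}) and the tails of (\ref{AB}). This gives
\begin{equation}
\sum_RD_j(R)=A_L(ja)+aB_L(ja)+O(N^{-2+5\e_0}).
\end{equation}
For a periodic $C^2$ function, the sum over $j$ equals $N$ times the integral, up to $O(1/N)$. Substituting in (\ref{sumD}) gives (\ref{general}) on $|\e|=\e_0$, with error $O(N^{-1+9\e_0})$. Since $\e_0$ is arbitrarily small, Cauchy's formula gives the stated bound on every Laurent coefficient.

At $h=0$, the data (\ref{family}) describe a straight line and the periodic polygon generated by the limiting cell. Their first $h$-derivatives are $\sigma^2\ddot x/2$ and
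\[
\tfrac12 i^2\ddot x+i\,\partial_\tau\xi_m+\partial_a\xi_m .
\]
The weights are even in $h$. Hence $A_L$ depends only on the limiting cell, and $B_L$ is linear in $\ddot x$, $\partial_\tau\xi_m$ and $\partial_a\xi_m$. This completes the proof of (\ref{general}). All estimates are uniform over compact smooth families of zig-zags.

\subsection{Simple zig-zags}\label{sec:simple}

For $M=2$, the limiting cell is fixed by $\dot x$ and $n$. Lorentz invariance and scaling give
\begin{equation}
A_L=2c_L(\e)\,|\dot x|^{2L\e}.
\end{equation}
The constant $c_L$ could depend only on the auxiliary weights. It does not, since the left side of (\ref{general}) is independent of them.

Taylor expansion shows that $c_L\sum_is_i^{L\e}$ has the same form as the local terms in (\ref{general}), with the same leading term. The difference
\begin{equation}
E_L=w_L[X]-w_L[x]-c_L\sum_is_i^{L\e}
\end{equation}
is therefore the integral of a local density linear in $\ddot x$, $\partial_\tau n$ and $\partial_an$, up to $O(N^{-1+\delta})$.

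Components orthogonal to both $\dot x$ and $n$ drop out of this density by reflection symmetry. The remaining components of $\partial_\tau n$ and $\partial_an$ are fixed by the constraints (\ref{tooth}) in terms of $n\cdot\ddot x$. Thus
\begin{equation}\label{E}
E_L=a^{2L\e}\oint d\tau\,|\dot x|^{2L\e}\Big(b'_L\,\frac{\dot x\cdot\ddot x}{\dot x^2}+b_L\,\frac{n\cdot\ddot x}{|\dot x|}\Big)+O(N^{-1+\delta}),
\end{equation}
with constants $b_L(\e)$ and $b_L'(\e)$. The first term is a total derivative.

To determine $b_L$, take the unit circle at time zero, with radial unit vector $e_\rho(\tau)$, and choose
\[
n=\cosh\beta\;e_0+\sinh\beta\;e_\rho(\tau+a/2),\qquad\beta\ne0 .
\]
Then $n\cdot\ddot x=-4\pi^2\sinh\beta$ at $a=0$. The tips of the teeth lie on a second circle, of radius $\cos\pi a+\sin\pi a\,\sinh\beta=1+O(a)$.

The same polygon is a simple zig-zag on this second circle, with roots and tips exchanged. Its normal is now $-(\cosh\beta'\,e_0+\sinh\beta'\,e_\rho)$, where $\beta'=\beta+O(a)$. Both $w_L[X]$ and the cusp sum are unchanged, and $w_L[x]$ changes by $O(a)$ by scaling. The $b_L$ term in (\ref{E}), however, changes sign. Hence $b_L=0$, which proves (\ref{simple}).

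Finally, compare (\ref{simple}) with (\ref{ZF}) in ${\cal N}=4$ SYM, absorbing the colour factors of (\ref{logW}) into $c_L$ and $w_L$. The pole part of
\[
(c_L-k_L)\sum_is_i^{L\e}+w_L[x]
\]
must tend to zero. If $c_L-k_L$ had a pole, the leading pole of the first term would be a non-zero multiple of $N$, which the second term cannot cancel. So $c_L-k_L$ is regular, and then so is $w_L[x]$. At $\e=0$ the cusp sum is $2N$. Through two loops we obtain
\begin{equation}\label{final}
F[X]={\cal A}\,N+\log\la W[x]\ra+O(N^{-1+\delta}),\qquad
{\cal A}=2\sum_Lg^{2L}(c_L-k_L)\big|_{\e=0}.
\end{equation}

\section{Circle}\label{sec:circle}

\subsection{Equal teeth}

The circle allows two comparisons with the literature. The first concerns the linear term. On a straight zig-zag with $|\dot x|=1$, parallel edges do not interact. Non-parallel edges with $2k$ edges between them have $X_{pq}^2=(k+\sigma)(k+\sigma')$, where $\sigma,\sigma'\in[0,1]$. The smooth line contributes zero. In the normalization of (\ref{simple}),
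\begin{equation}
c_1=-\frac{\Gamma(1-\e)}{8\pi^{2-\e}}\sum_{k\ge0}\Big(\frac{(k+1)^\e-k^\e}{\e}\Big)^2 .
\end{equation}
Removing the cusp diagram $k=0$ gives, in the planar limit,
\begin{equation}
{\cal A}=-\frac{\lambda}{8\pi^2}\sum_{k\ge1}\log^2\Big(1+\frac1k\Big)+O(\lambda^2).
\end{equation}
This sums the Bernoulli series found for the circle in \cite{Xie}, as one sees by expanding $\log^2(1+1/k)+\log^2(1-1/k)$ for $k\ge2$.

The second comparison is at two loops. The planar result of \cite{BGT} for the smooth circle is
\begin{equation}\label{BGT}
\log\la W\ra=\frac\lambda8+\Big(\frac1{128\pi^2}-\frac1{384}\Big)\lambda^2+O(\lambda^3).
\end{equation}
In powers of $\lambda/8\pi^2$, its coefficients are $\pi^2$ and $\pi^2/2-\pi^4/6$. In the conventions of \cite{BHKT}, equation (\ref{simple}) then fixes the constant term of the remainder function of the regular $n$-gon to be
\[
\Big(\frac{\pi^2}{2}-\frac{\pi^4}{6}\Big)+\zeta_2\pi^2+\frac{\zeta_2^2}{2}=\frac{\pi^2}{2}+\frac{\pi^4}{72}\approx6.288 .
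\]
The values tabulated in \cite{HK} for $n=20,24,30$ are $-22.8204$, $-28.6142$ and $-37.3114$. The function $r_1n+r_0+r_{-1}/n$ through these three values has $r_0\approx6.29$. This is only a check, and it plays no role in the proof.

\subsection{Unequal teeth}

We now work to all orders in the planar ${\cal N}=4$ theory. The input is the anomalous conformal Ward identity of Drummond, Henn, Korchemsky and Sokatchev \cite{DHKS}. If an infinitesimal conformal map changes $\log(Y_i-Y_k)^2$ by $\omega_i+\omega_k$, it states that
\begin{equation}
\delta F=\frac{\Gc}{4}\sum_i(\nabla^2\omega)_i\log s_i,\qquad(\nabla^2\omega)_i=\omega_{i-1}-2\omega_i+\omega_{i+1}.
\end{equation}

Let $\Phi$ be connected to the identity by conformal maps that are regular near the curve, and let $e^{\omega}$ be its local scale factor. Along this path, $\log s_i$ changes by $\omega_{i-1}+\omega_{i+1}$. The second difference and the sum over neighbours are commuting symmetric operators, so the identity integrates to
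\begin{equation}\label{finiteWard}
F[\Phi X]-F[X]=\frac{\Gc}{4}\sum_i(\nabla^2\omega)_i\Big(\log s_i+\frac{\omega_{i-1}+\omega_{i+1}}2\Big).
\end{equation}

Apply this to a zig-zag. Summation by parts shows that the term quadratic in $\omega$ is $O(Na^2)$. Since $\sum_i(\nabla^2\omega)_i=0$, we may replace $s_i$ by $s_i/a^2$. Also $(\nabla^2\omega)_i=a\,(\nabla^2\xi)_m\cdot\partial\omega+O(a^2)$. Therefore
\begin{align}
F[\Phi X]-F[X]&=\frac{\Gc}{4}\oint d\tau\;Q^\mu\partial_\mu\omega+O(N^{-1}),\label{anom}\\
Q&=\sum_{m=0}^{M-1}(\xi_{m-1}-2\xi_m+\xi_{m+1})\,\log(\xi_{m+1}-\xi_{m-1})^2 .
\end{align}
Here $\xi_m$ is the limiting cell, extended by $\xi_{m+M}=\xi_m+\dot x$. For a simple zig-zag the two logarithms are equal, so $Q=0$. In general $Q$ does not vanish.

Take the unit circle with two teeth in each cell, rooted at $\tau=ja$ and $\tau=(j+f)a$, where $0<f<1$. Place each tip above the midpoint of its chord, in the time direction. Call this zig-zag $X_0$.

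In the limiting cell, the times of the four vertices are $0,u,0,v$, with $u=\pi f$ and $v=\pi(1-f)$. The invariants are $4u^2$ and $4v^2$ at the tips, and $4uv$ at both roots. Hence
\begin{equation}\label{Q0}
\begin{split}
Q^0&=-2u\log4u^2-2v\log4v^2+2(u+v)\log4uv\\
&=-2\pi(2f-1)\log\frac f{1-f}.
\end{split}
\end{equation}

Let $\rho$ be the spatial radius, $t$ the time and $x^\pm=\rho\pm t$. Let $\Phi_\beta$ keep the spatial angles fixed and act by
\begin{equation}
\frac{1-x^\pm}{1+x^\pm}\;\longmapsto\;e^{\pm\beta}\,\frac{1-x^\pm}{1+x^\pm}.
\end{equation}
This is the conformal flow that preserves the causal diamond of the unit ball; see for example \cite{CHM}. It fixes the circle pointwise and boosts the $(t,\rho)$ plane normal to it. So $X_\beta=\Phi_\beta X_0$ has the same roots as $X_0$, with tilted teeth.

The scale factor is $e^\omega=\rho'/\rho$, where $\rho'$ is the radius of the image point. On the circle, $\partial_t\omega=\sinh\beta$ and the tangential derivative of $\omega$ vanishes. Inserting (\ref{Q0}) in (\ref{anom}) gives (\ref{counter}).

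For $f\ne\frac12$ and $\beta\ne0$, the difference $F[X_\beta]-F[X_0]$ tends to a non-zero constant. The two zig-zags follow the same circle, so they cannot both satisfy (\ref{claim}), whatever values of $\cal A$ are assigned to them.

Through two loops we can say which one does. For $X_0$, reversing the sign of $h$ in (\ref{family}) is a radial reflection. Thus $B_L=0$, and the cusp sum has no first-order term either. The argument leading to (\ref{final}) then shows that $X_0$ satisfies (\ref{claim}). The constant term of $F[X_\beta]$ is therefore (\ref{BGT}) plus the shift in (\ref{counter}).

\section{Comment on generalization to higher loops}\label{sec:comment}

We have proved (\ref{claim}) for simple zig-zags only through two loops. The loop order was used in one place, namely to establish the bounds (\ref{bound}) and (\ref{dbound}). The expansion in the cell size and the symmetry argument of section \ref{sec:simple} would apply at any order for which these bounds hold.

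We expect them to hold at all orders. A violation would amount to the teeth generating an operator of dimension one on the line, and no such gauge-invariant singlet exists in ${\cal N}=4$ SYM. This argument is heuristic. A proof would need the analogue of (\ref{five}) for nested subdiagrams.

The formula (\ref{anom}) is not restricted in this way. In the planar theory it shows, to all orders, that the finite part of a simple zig-zag is conformally invariant up to $O(1/N)$, as (\ref{claim}) requires. It also shows that any higher-loop version of (\ref{claim}) must restrict the teeth or include a local correction.

\end{document}
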